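# Amalgams of nilpotent groups of prime power exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be the variety of groups of class at most $c$ and exponent dividing $p^k$, where $p>c\ge2$. We give a criterion for embedding amalgams in $\mathcal V$, describe dominions, and characterize the weak and strong amalgamation bases. We then prove that $\mathcal V$ has a model companion if and only if $(c-3)(k-2)<4$. The stronger inequality $(c-2)(k-2)<4$ is equivalent to each of the following: finite subgroups have finite dominions; there is a universal countable group; there is exactly one countable existentially closed group.

*Mathematics Subject Classification:* 20E06, 20F18, 03C60, 16G60.
*Keywords:* amalgam, dominion, nilpotent, existentially closed, model companion.

Amalgams of groups of class two are well understood [9, 11, 18], and so are amalgams of groups of exponent $p$ and class less than $p$ [2, 12]. In this paper we treat arbitrary class $c$ and exponent $p^k$, with $p>c$, and determine exactly how far the finiteness properties of those two cases extend. The main results are Theorems 5.21 and 5.22. The answer is governed by Birkhoff's problem of classifying chains of subgroups in abelian groups of exponent $p^k$. Chains with $c-1$ terms decide whether finite subgroups have finite dominions, and whether there is a universal countable group. Chains with $c-2$ terms decide whether there is a model companion.

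Section 1 contains definitions and some constructions. In Section 2 we embed amalgams and compute dominions by means of polynomial maps, and in Section 3 we characterize the amalgamation bases. Section 4 supplies what we need about chains of subgroups, and Section 5 proves the main results. In Section 6 we draw some consequences. For instance, a finite subgroup of a group of class three can have infinite dominion in the variety of all groups of class at most three.

## Section 1. Preliminaries

Fix integers $c\ge2$ and $k\ge1$, and a prime $p>c$. Let $\mathcal N_c$ be the variety of groups of class at most $c$, and let $\mathcal V=\mathcal V(c,p^k)$ be its subvariety of exponent dividing $p^k$. Groups and overgroups lie in $\mathcal V$ unless we say otherwise. They are locally finite.

An amalgam $(B,C;A)$ consists of two groups with a common subgroup $A$. It is *embeddable* if $B$ and $C$ have embeddings in one group that agree on $A$. It is *strongly embeddable* if, in addition, the two images can be made to meet only in the image of $A$. The group $A$ is a *weak* (respectively *strong*) *amalgamation base* if all amalgams over it are embeddable (respectively strongly embeddable).

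The *dominion* $\operatorname{dom}_K(A)$ is the set of $g\in K$ at which any two homomorphisms from $K$ to a group in $\mathcal V$ agree whenever they agree on $A$. If it equals $A$ for every overgroup $K$, then $A$ is *absolutely closed*. The strong bases are the absolutely closed weak bases; see [3] or [9, Remark 1.3].

A group $M$ is *existentially closed* (e.c.) if every finite system of equations and inequations over $M$ that is solvable in an overgroup is solvable in $M$. Every group lies in an e.c. group, which can be taken countable if the given group is. The variety has a *model companion* if its e.c. groups form an elementary class; their theory is then model complete. An elementary subgroup of an e.c. group is e.c. Hence a model companion exists if and only if all ultraproducts of e.c. groups are e.c.

**Remark 1.1.** By P. Hall's theory of regular $p$-groups, a group in $\mathcal N_c$ generated by elements of order dividing $p^k$ lies in $\mathcal V$. So, for groups in $\mathcal V$, embeddability of amalgams and dominions are the same in $\mathcal V$ as in $\mathcal N_c$.

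Put $R=\mathbb Z/p^k\mathbb Z$. Modules and linear maps are over $R$ unless another ring is named. Free modules are injective, every module embeds in a free one, and linear maps to $R$ separate points.

We use the Lazard correspondence [7, Chapters 9–10] to identify groups in $\mathcal V$ with Lie $R$-algebras of class at most $c$. Thus
$$xy=x+y+\tfrac12[x,y]+\cdots,\qquad gxg^{-1}=\exp(\operatorname{ad}g)x,$$
the identity element is $0$, and **brackets always denote Lie brackets**. The sum and the bracket are given by group words. Subgroups, normal subgroups, homomorphisms and the lower central series $\gamma_i$ agree with their Lie counterparts.

A *filtered module* is a module $X$ with submodules $X=X_1\supseteq X_2\supseteq\cdots$, where $X_i=0$ for $i>c$. We set $X_0=X$, and say that $X$ has *depth* $m$ if $X_{m+1}=0$. A *filtered map* is a linear map $f:X\to Y$ with $f(X_i)\subseteq Y_i$. Submodules, quotients and products receive the obvious filtrations.

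A *filtered group* is a group $G$ with a module filtration satisfying $[G_i,G_j]\subseteq G_{i+j}$, or equivalently the same condition for group commutators. A *filtered overgroup* of $G$ is a filtered group $K\supseteq G$ with $G_i\subseteq K_i$. If no filtration is specified, we use the lower central series. If $U\le G_c$ and $Z$ is a module containing $U$, the central product of $G$ and $Z$ over $U$ is a filtered overgroup, with terms $G_i+Z$ for $i\le c$. We call this *enlarging $U$ to $Z$*.

**Lemma 1.2.** *Every filtered group $G$ has an overgroup $K$ in which each element of $G_i$ has the form $(\operatorname{ad}d)^{i-1}u$. In particular $G_i\subseteq\gamma_i(K)$. One can take $|K|\le p^k|G|^c$.*

*Proof:* The Lie subalgebra $\bigoplus_{j\ge0}G_{j+1}t^j$ of $G\otimes R[t]$ admits the derivation $d=d/dt$. Let $K$ be its semidirect product with $Rd$. The submodules $K_1=K$ and $K_i=\bigoplus_jG_{i+j}t^j$, for $i\ge2$, satisfy $[K_i,K_j]\subseteq K_{i+j}$. So $K$ has class at most $c$. For $g\in G_i$ with $i\le c$, take $u=gt^{i-1}/(i-1)!$. ∎

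A map $f:X\to Y$ of filtered modules is *polynomial of weight $\ge w$*, where $w\ge0$, if it can be written as
$$f(x)=\sum_{j=0}^c f_j(x,\dots,x),\qquad f_j(X_{i_1},\dots,X_{i_j})\subseteq Y_{w+i_1+\cdots+i_j},$$
with each $f_j$ multilinear. For $j=0$ this means $f_0\in Y_w$. *Polynomial* means polynomial of weight $\ge0$. The map has *order $\ge n$* if one can take $f_j=0$ for $j<n$. A map of weight or order greater than $c$ is zero. Multiplication and inversion in a filtered group are polynomial.

**Lemma 1.3.** *Let $f,g,h$ be polynomial maps, with $f$ of weight $\ge w$ and $h$ of weight $\ge v$. Whenever the composites are defined:*

*(a) $f\circ g$ is polynomial of weight $\ge w$;*

*(b) $f\circ(g+h)-f\circ g$ has weight $\ge w+v$.*

*Moreover:*

*(c) if $f$ is constant on the cosets of a submodule $T$ of its domain $X$, the induced map on $X/T$ is polynomial of weight $\ge w$.*

*Proof:* For (a) and (b), expand multilinearly. Terms of degree greater than $c$ vanish, and every term in (b) contains a component of $h$.

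For (c), we may take the $f_j$ symmetric, since $c!$ is a unit. By the Vandermonde determinant, $f_j(x,\dots,x)$ is a fixed linear combination of $f(0),f(x),\dots,f(cx)$. It is therefore constant on cosets of $T$. By polarization, $f_j$ factors through $X/T$. ∎

By (b), if $g\in G_j$ then $x\mapsto xg-x$ has weight $\ge j$. Applying (b) again, the operator $\Delta_g$ defined by $(\Delta_g\varphi)(x)=\varphi(xg)-\varphi(x)$ raises weights by $j$.

Given a module $Z$, filter it by $Z_1=\dots=Z_c=Z$, and let $P_w(X,Z)$ be the module of polynomial maps $X\to Z$ of weight $\ge w$. For a filtered group $G$, put
$$W(G,Z)=P_1(G,Z)\rtimes G,\qquad (g\varphi g^{-1})(x)=\varphi(xg).$$
By the preceding paragraph and Remark 1.1, this is a filtered overgroup of $G$, with terms $P_i(G,Z)\rtimes G_i$.

**Lemma 1.4.** *Let $\varphi\in P_1(G,Z)$. The following hold in $W(G,Z)$.*

*(a) If $\varphi$ is linear, then $[g,\varphi](0)=\varphi(g)$ for $g\in G$. If also $g\in G_{c-1}$, then $[g,\varphi]$ is constant.*

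*(b) If $u,v\in G$ commute and $\varphi(iu+jv)=ijz$ for all integers $i,j$, then $[[\varphi,u],v](0)=z$.*

*Proof:* On $P_1(G,Z)$ we have $\operatorname{ad}g=\Delta_g-\frac12\Delta_g^2+\cdots$. In (a), $\varphi(g^n)=n\varphi(g)$, so the higher differences vanish at $0$. If $g\in G_{c-1}$, then $xg\equiv x+g$ modulo $G_c$. Since $\varphi$ kills $G_c$, the map $\Delta_g\varphi$ is constant.

In (b), $(\Delta_v^b\Delta_u^a\varphi)(0)$ equals $z$ for $a=b=1$, and vanishes for all other $a,b\ge1$. ∎

Let $Y$ be a filtered module. A *pairing* is a bilinear map $\beta:G\times Y\to Z$ that vanishes on $G_i\times Y_j$ whenever $i+j>c$. A pairing gives a filtered map $Y\to W(G,Z)$, namely $y\mapsto\beta(\cdot,y)$. The universal pairing takes its values in a quotient of $G\otimes Y$, which we denote by $G\circ Y$.

## Section 2. Amalgams and dominions

A map $\rho$ between sets on which $A$ acts by right multiplication is *$A$-equivariant* if $\rho(xa)=\rho(x)a$. The next construction is a polynomial version of B. H. Neumann's permutational product [13]. The use of filtrations and wreath products to embed amalgams of $p$-groups goes back to Higman [4].

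**Theorem 2.5.** *Let $B$ and $C$ be filtered groups with a common subgroup $A$. If there are $A$-equivariant polynomial maps $B\to C$ and $C\to B$, then $(B,C;A)$ is embeddable.*

*More generally, it is embeddable if there are a normal subgroup $T$ of $C$, an embedding $\tau:T\to B$, and $A$-equivariant polynomial maps*
$$\eta:B\to C/T,\qquad r:C\to B,$$
*such that $r(t\omega)=\tau(t)r(\omega)$ for all $t\in T$ and $\omega\in C$.*

*Proof:* Let $b\in B$ and $g\in C$ act on $\Omega=(C/T)\times B$ by
$$(\bar\omega,x)\cdot b=\bigl(\bar\omega\,\eta(x)^{-1}\eta(xb),\ xb\bigr),\qquad
(\bar\omega,x)\cdot g=\bigl(\bar\omega\bar g,\ x\,r(\omega)^{-1}r(\omega g)\bigr).$$
The second formula is well defined by the hypothesis on $r$. Both are right actions, and in both an element $a\in A$ acts by $(\bar\omega,x)\mapsto(\bar\omega\bar a,xa)$. The action of $B$ is faithful. If $g$ acts trivially, then $g\in T$ and $r(g)=r(0)$, so $\tau(g)$ is trivial. Thus $C$ also acts faithfully.

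By Lemma 1.3(b) and (c), $\bar\omega\mapsto r(\omega)^{-1}r(\omega g)$ is polynomial of weight $\ge1$. By Lemma 1.3(b), each of our permutations therefore has the form $\mathrm{id}+h$, with $h$ of weight $\ge1$. Such a permutation acts trivially on the factors of the series
$$P_0(\Omega,R)\supseteq P_1(\Omega,R)\supseteq\dots\supseteq P_{c+1}(\Omega,R)=0.$$
The group generated by these permutations acts faithfully on $P_0(\Omega,R)$, which contains all linear maps $\Omega\to R$. A group of automorphisms stabilizing a series with $c+1$ factors in an abelian group has class at most $c$. Our group thus lies in $\mathcal V$, by Remark 1.1. ∎

Dominions in class two were computed by Magidin [10]. In higher class we use the standard relation between polynomial maps and augmentation ideals [14]. Write $I_K$ for the augmentation ideal of $\mathbb ZK$; the expression $g-1$ refers to this group ring.

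**Theorem 2.6.** *Let $A\le K$ and $g\in K$. The following are equivalent:*

*(i) $g\in\operatorname{dom}_K(A)$.*

*(ii) $g-1\in I_K^{c+1}+\mathbb ZK\cdot I_A$.*

*(iii) For every filtration of the group $K$, and every polynomial map $\varphi$ on $K$ with $\varphi(xa)=\varphi(x)$ for all $x\in K$ and $a\in A$, we have $\varphi(g)=\varphi(0)$.*

*In particular, an $A$-equivariant polynomial map $\rho:K\to K$ with $\rho(0)=0$ fixes $\operatorname{dom}_K(A)$ pointwise.*

*Proof:* Put $Q=I_K/(I_K^{c+1}+\mathbb ZK\cdot I_A)$. As $I_K^cQ=0$, the group $Q\rtimes K$ lies in $\mathcal N_c$. The homomorphisms $x\mapsto(0,x)$ and $x\mapsto(x-1,x)$ agree on $A$. So (i) implies (ii), by Remark 1.1.

Extend a map $\varphi$ as in (iii) additively to $\mathbb ZK$. It kills $\mathbb ZK\cdot I_A$. It also kills $I_K^{c+1}$, because each $\Delta_x$ raises weights. So (ii) implies (iii).

If homomorphisms $f,f':K\to L$ agree on $A$, apply (iii) to $x\mapsto f(x)f'(x)^{-1}$, using the lower central series. This gives (i). For the last assertion, apply (iii) to $x\mapsto x\rho(x)^{-1}$. ∎

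To use these theorems we need equivariant maps. The next lemma produces them from linear data, by successive approximation.

**Lemma 2.7.** *Let $A_0\le A_1\le\dots\le A_c$ be subgroups of a filtered group $G$, with the induced filtrations. Suppose that for $1\le i\le c$ there is a filtered map $\pi_i:G\to A_i$ fixing $A_{i-1}$ pointwise. Then there is an $A_0$-equivariant polynomial map $\rho:G\to A_c$ with $\rho(0)=0$.*

*Proof:* For $1\le j\le c$ we construct a polynomial map $\rho_j:G\to A_c$, with $\rho_j(0)=0$, whose error
$$e_j(g,a)=\rho_j(ga)\bigl(\rho_j(g)a\bigr)^{-1}$$
has order $\ge j+1$ on $G\times A_{c-j}$. Then $e_c=0$, and $\rho=\rho_c$ is as required.

Take $\rho_1=\pi_c$. The constant and linear terms of $e_1$ vanish. Given $\rho_j$ with $j<c$, put $\pi=\pi_{c-j}$ and
$$\kappa(g)=g\pi(g)^{-1},\qquad \delta(g,a)=\pi(g)\,a\,\pi(ga)^{-1},\qquad \rho_{j+1}(g)=\rho_j(\kappa(g))\,\pi(g).$$
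The map $\delta:G\times A_{c-j-1}\to A_{c-j}$ has order $\ge2$, and $\kappa(ga)=\kappa(g)\delta(g,a)$. Abbreviating $\kappa(g)$ and $\delta(g,a)$ to $\kappa$ and $\delta$, we get
$$\rho_{j+1}(ga)=e_j(\kappa,\delta)\,\rho_j(\kappa)\,\delta\,\pi(ga)=e_j(\kappa,\delta)\,\rho_{j+1}(g)\,a.$$
Thus $e_{j+1}(g,a)=e_j(\kappa,\delta)$.

Since $e_j(g,0)=0$, the map $e_j$ is a sum of multilinear terms of degree at least $j+1$, each involving its second argument. Substituting $\kappa$, of order $\ge1$, and $\delta$, of order $\ge2$, gives a map of order $\ge j+2$. ∎

## Section 3. Amalgamation bases

We first recall the answer in class two.

**Theorem 3.8.** (Saracino [18, Theorem 3.3]) *The weak and strong amalgamation bases for $\mathcal N_2$ coincide. They are the groups $G$ with $G'=Z(G)$ in which, for every $n$, each element having an $n$-th root in some $\mathcal N_2$-overgroup has an $n$-th root in $G$ modulo $G'$.*

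In higher class we replace roots by solutions of linear systems. A *linear system* over a filtered group $G$ is a finite set of conditions
$$\sum_l h_{jl}u_l=a_j\quad(1\le j\le s),\qquad u_l\in G_{w_l},\tag{3.9}$$
on unknowns $u_l$, where $h_{jl}\in R$, $a_j\in G$ and $1\le w_l\le c$. A solution in a filtered overgroup $K$ is required to satisfy $u_l\in K_{w_l}$. We say that $G$ is *pure* in $K$ if every such system solvable in $K$ is solvable in $G$.

Attach to (3.9) the module $Y=R^s$, with basis $e_1,\dots,e_s$. For $i\ge2$, let $Y_i$ be generated by those columns $h_l=\sum_jh_{jl}e_j$ for which $w_l\le c+1-i$. This is a form of the usual duality for linear systems over modules [16].

**Lemma 3.10.** *(a) The system (3.9) is solvable in $G$ modulo $G_c$ if and only if $\sum a_j\otimes e_j=0$ in $G\circ Y$.*

*(b) If it is solvable in a filtered overgroup $K$, then $\sum[a_j,\varepsilon e_j]=0$ for every filtered map $\varepsilon:Y\to K$.*

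*(c) Suppose $G_c$ is free. If the system is solvable both in $G$ modulo $G_c$ and in a filtered overgroup $K$, then it is solvable in $G$.*

*Proof:* (a) We have $G\circ Y=G^s/(G_c^s+\sum_lG_{w_l}\otimes h_l)$.

(b) The sum equals $\sum_l[u_l,\varepsilon h_l]$, and $\varepsilon h_l\in K_{c+1-w_l}$.

(c) Subtracting a solution modulo $G_c$, we may assume that all $a_j$ lie in $G_c$. Since $G_c$ is injective, there is a linear retraction $K\to G_c$. Apply it to a solution in $K$. ∎

**Lemma 3.11.** *Let $G$ be pure in $K$, and suppose that the filtered group $G$ is finite or $\aleph_1$-saturated. Then there is a filtered retraction $K\to G$. There is also a $G$-equivariant polynomial map $\rho:K\to G$ with $\rho(0)=0$.*

*Proof:* Regard $\bigoplus_{i=1}^cG_i$ and $\bigoplus_{i=1}^cK_i$ as modules over the finite ring of triangular $c\times c$ matrices over $R$. The first is a pure submodule of the second. A finite or $\aleph_1$-saturated module over a finite ring is pure-injective [16, Chapter 2], so the inclusion splits. This gives the retraction, and shows that $G_i=G\cap K_i$. Now apply Lemma 2.7 with every $A_i$ equal to $G$. ∎

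**Theorem 3.12.** *Let $G\in\mathcal V$, filtered by its lower central series. The following are equivalent:*

*(i) $G$ is a weak amalgamation base for $\mathcal V$.*

*(ii) $G$ is a strong amalgamation base for $\mathcal V$.*

*(iii) Every linear system over $G$ that is solvable in some overgroup is solvable in $G$ modulo $\gamma_c(G)$.*

*Proof:* Clearly (ii) implies (i). Suppose that (iii) fails for a system (3.9) solvable in $K$. The universal pairing gives a filtered map $\varepsilon:Y\to W(G,G\circ Y)$. By Lemmas 1.4(a) and 3.10(a), $\sum[a_j,\varepsilon e_j]\ne0$. Embed $W(G,G\circ Y)$ in a group $L$ by Lemma 1.2. Then $(K,L;G)$ is not embeddable, by Lemma 3.10(b). So (i) implies (iii).

Assume (iii), and fix a free module $Z\supseteq G_c$. For each overgroup $K$ of $G$, let $\hat K$ be obtained from $K$ by enlarging $G_c$ to $Z$. Then $\hat G_c=Z$ and $K\cap\hat G=G$.

Suppose a system over $\hat G$ is solvable in $\hat K$. After changing its right-hand sides by elements of $Z$, we obtain a system over $G$ solvable in $K$. By (iii), the original system is solvable in $\hat G$ modulo $Z$. So $\hat G$ is pure in $\hat K$, by Lemma 3.10(c).

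Let $*$ denote the ultrapower by a fixed nonprincipal ultrafilter on $\mathbb N$. Then $\hat G^*$ is $\aleph_1$-saturated and pure in $\hat K^*$. Lemma 3.11 gives a $G$-equivariant polynomial map $\hat K^*\to\hat G^*$ fixing $0$. For two overgroups $K$ and $L$, Theorem 2.5 now shows that $(\hat K^*,\hat L^*;G)$ is embeddable. Hence $G$ is a weak base. By Theorem 2.6, $\operatorname{dom}_K(G)\subseteq K\cap\hat G^*=G$. So $G$ is also absolutely closed, and (ii) holds. ∎

The same ideas allow us to force a finite group to be a linear retract of all its sufficiently large overgroups.

**Lemma 3.13.** *Let $G$ be a finite filtered group with $G_c$ free. There is a finite overgroup $K$, with $G_i\subseteq\gamma_i(K)$, such that every overgroup of $K$ has a filtered retraction onto $G$.*

*Proof:* Obtain $K$ from the finite group $W(G,R)$ by Lemma 1.2. If (3.9) is not solvable in $G$ modulo $G_c$, there is a pairing $\beta:G\times Y\to R$ with $\sum\beta(a_j,e_j)\ne0$. By Lemmas 1.4(a) and 3.10(b), the system is not solvable in any overgroup of $K$. So $G$ is pure in each such overgroup, by Lemma 3.10(c). Apply Lemma 3.11. ∎

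## Section 4. Chains of subgroups

We use one classification theorem from representation theory.

**Theorem 4.14.** (Plahotnik [15]; see also [20, Theorem 1.3] and [8]) *If $(m-1)(k-2)<4$, there are only finitely many indecomposable chains $X_1\supseteq\dots\supseteq X_m$ of finite $R$-modules, up to isomorphism.*

The inequality holds precisely when $m\le1$, or $k\le2$, or $(m,k)$ is one of $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$, $(4,3)$. Below, *bounded* means bounded in terms of $p$, $c$, $k$ and $|A|$.

**Lemma 4.15.** *Let $G$ be a filtered group which, as a filtered module, is $X\oplus G_c$, where $X$ has depth $m$ and $(m-1)(k-2)<4$. Then every finite subgroup $A$ lies in a subgroup $E$ of bounded order for which there is an $A$-equivariant polynomial map $\rho:G\to E$ with $\rho(0)=0$.*

*Proof:* It suffices to find a filtered map $G\to G$ that fixes $A$ pointwise and has image of bounded size. Indeed, its image generates a subgroup of bounded order. We can then repeat the construction $c$ times and apply Lemma 2.7.

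Consider a finite submodule $P\supseteq A$ of the form $P'\oplus P''$, with $P'\subseteq X$ and $P''\subseteq G_c$. By Theorem 4.14, $P=\bigoplus P^\alpha$, where the filtered modules $P^\alpha$ come from a fixed finite list. Call two indices equivalent if the corresponding summands are isomorphic compatibly with the component maps $A\to P^\alpha$. The number of classes is bounded.

For each class, project onto one representative summand, and map that summand diagonally into all members of the class by such isomorphisms. The sum of these maps is a filtered map $P\to P$ fixing $A$. Its image $H_P$ has bounded size.

Choose an ultrafilter on the set of these $P$ containing all the sets $\{P:P\supseteq P_0\}$. For almost all $P$, the filtered module $H_P$ is isomorphic over $A$ to one fixed $H\subseteq G$. Since $H$ is finite, the maps $P\to H_P\cong H$ have a pointwise limit $G\to H$. This is the required map. ∎

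Note that if $G_c$ is free, then $G=X\oplus G_c$ with $X$ of depth $c-1$.

For the other values of $(m,k)$ we need explicit chains. Let $S$ be a commutative local $R$-algebra, free as an $R$-module, with maximal ideal $pS$. Its ideals are the $p^iS$, so it is artinian and self-injective. Thus every $S$-module embeds in a power of $S$, and $\operatorname{Hom}_S(-,S)$ is a perfect duality on finitely generated $S$-modules. Fix $\lambda\in S$.

**Example 4.16.** Suppose that $m<c$ and $(m-1)(k-2)\ge4$. At least one of the following cases applies. Choose one, and define a filtered $S$-module $X=X(S,\lambda)$ of depth $m$ as indicated. Angle brackets denote $S$-spans, and unlisted terms $X_i$ with $i\ge2$ are zero. Case (A) is a version of Birkhoff's family [1].

(A) If $m\ge2$ and $k\ge6$, take $X=(S/p^6)x\oplus(S/p^4)y\oplus(S/p^2)z$ and $X_2=\langle u,v\rangle$, where
$$u=p^2x+py+z,\qquad v=p^2y+\lambda pz.$$

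(B) If $m\ge3$ and $k\ge4$, take $X=(S/p^4)x\oplus(S/p^2)y$ and
$$X_2=\langle px+y,\ py\rangle,\qquad X_3=\langle p^2x+\lambda py\rangle.$$

(C) If $m\ge5$ and $k\ge3$, take $X=(S/p^3)x\oplus(S/p^3)y\oplus(S/p)z$ and
$$X_2=\langle x,py,z\rangle,\qquad X_3=X_4+\langle py+\lambda z\rangle,$$
$$X_4=\langle px+py+z\rangle+p^2X,\qquad X_5=\langle p^2y\rangle.$$

In each case put $X^\vee=\operatorname{Hom}_S(X,S)$. Filter it by letting $X^\vee_j$ be the annihilator of $X_{m+2-j}$, for $1\le j\le m+1$. It too has depth $m$. Let $\chi\in X^\vee$ send $x$ to $p^{k-1}$ and the other generators of $X$ to $0$.

**Lemma 4.17.** *Every $R$-linear filtered map $f:X\to X$ satisfies $\chi f(sx)=s\,\chi f(x)$ for all $s\in R[\lambda]$.*

*Proof:* Write $f$ as a matrix of $R$-linear maps $S/p^i\to S/p^j$. If $j>i$, the values of such a map are divisible by $p^{j-i}$. Let $\alpha,\delta,\iota$ be the maps induced on $S/pS$ by the diagonal entries at $x,y,z$. It suffices to prove $\alpha(\lambda s)=\lambda\alpha(s)$ for all $s\in S$.

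(A) Modulo $\langle p^3x,p^2y,pz\rangle$ we have
$$f(su)\equiv p^2\alpha(s)x+p\delta(s)y+\iota(s)z.$$
This must be a multiple of $u$, so $\alpha=\delta=\iota$. Modulo $\langle p^4x,p^3y\rangle$ we have
$$f(sv)\equiv p^2\delta(s)y+p\iota(\lambda s)z.$$
If $f(sv)=s'u+s''v$, the $x$-coordinate gives $s'\in p^2S$. The other two coordinates then give $\iota(\lambda s)=\lambda\delta(s)$.

(B) Modulo $\langle p^2x,py\rangle$ we have $f(s(px+y))\equiv p\alpha(s)x+\delta(s)y$, so $\alpha=\delta$. Modulo $\langle p^3x\rangle$ we have
$$f(s(p^2x+\lambda py))\equiv p^2\alpha(s)x+p\delta(\lambda s)y,$$
so $\delta(\lambda s)=\lambda\alpha(s)$.

(C) Since $f$ preserves $X_2$, the $y$-coordinate of $f(sx)$ is divisible by $p$. Since it preserves $X_5$, so is the $x$-coordinate of $f(sy)$. Hence $f$ acts diagonally, by $\alpha,\delta,\iota$, on $\langle px,py,z\rangle/p^2X$. Preservation of $X_4$ gives $\alpha=\delta=\iota$. Preservation of $X_3$ gives $\iota(\lambda s)=\lambda\delta(s)$. ∎

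**Lemma 4.18.** *Let $\beta:X\times X^\vee\to Z$ be $R$-bilinear and vanish on $X_i\times X_j^\vee$ whenever $i+j\ge m+2$. Then $\beta(sx,\chi)=\beta(x,s\chi)$ for all $s\in R[\lambda]$.*

*Proof:* Define $\tilde\beta:X\times X^\vee\to\operatorname{Hom}_R(S,Z)$ by $\tilde\beta(u,v)(s)=\beta(u,sv)$. This map is $S$-linear in $v$, and it suffices to prove the identity for $\tilde\beta$. Embedding its target in a power of $S$, we may assume that $Z=S$ and that $\beta$ is $S$-linear in $v$.

By duality, $\beta(u,v)=v(fu)$ for an $R$-linear map $f:X\to X$. The annihilator of $X_i$ kills $f(X_i)$, so $f$ is filtered. Apply Lemma 4.17. ∎

## Section 5. Existentially closed groups

The variety $\mathcal N_c$ has no model companion [17]. In finite exponent the following is known.

**Theorem 5.19.** (Saracino and Wood [19] for $c=2$; Maier [12] for $k=1$) *If $c=2$ or $k=1$, then $\mathcal V$ has an $\aleph_0$-categorical model companion.*

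Recently Ishida, Mizuno and Takeuchi [5] proved that groups of exponent three have a model companion. They note that no general result locates the boundary between existence and nonexistence for nonabelian classes. We will locate it for the varieties $\mathcal V$, without using Theorem 5.19.

**Lemma 5.20.** *Let $M$ be an ultraproduct of e.c. groups $M^n$, and put $M_i=\gamma_i(M)$.*

*(a) $M_i$ is the ultraproduct of the $\gamma_i(M^n)$.*

*(b) $M_c$ is a free module of infinite rank.*

*(c) $M$ is pure in every overgroup.*

*(d) Let $T\subseteq M_{c-1}$ be finite, let $Y$ be a finite filtered module, and let $\beta:M\times Y\to M_c$ be a pairing. There is a filtered map $\varepsilon:Y\to M$ with $[t,\varepsilon y]=\beta(t,y)$ for all $t\in T$ and $y\in Y$.*

*Proof:* By Lemma 1.2, the $i$-th lower central term of an e.c. group is the set of elements $(\operatorname{ad}d)^{i-1}u$. This gives (a), and shows that the filtration is uniformly definable. It also shows that existential closedness applies to systems that include conditions $u\in M_i$ and are solved in a filtered overgroup. For the remaining parts, we verify suitable first-order statements when $M$ itself is e.c., and apply Łoś's theorem.

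(b) Enlarge $M_c$ to a free module of infinite rank. It follows that $p^{k-1}M_c$ is infinite, and that every element of $M_c$ killed by $p^{k-1}$ lies in $pM_c$. These conditions imply (b).

(c) Fix the coefficients and weights in (3.9). Consider this statement: for all $a_j$, either the system is solvable modulo $M_c$, or there is a filtered map $\varepsilon:Y\to M$ with $\sum[a_j,\varepsilon e_j]\ne0$. It is first-order, since $Y$ is finite. It holds in e.c. groups, by using $W(M,M\circ Y)$ as in Theorem 3.12. Together with (b) and Lemma 3.10, it implies (c).

(d) Fix $Y$ and $q$. The module $M\circ Y$ is the quotient of $M^{|Y|}$ by a finite sum of images of the $M_i$, under linear maps depending only on $Y$. So vanishing of $\sum_y a_y\otimes y$ is a first-order condition on the $a_y$. As $R$ is finite, the following statement is also first-order:

> For all $t_1,\dots,t_q\in M_{c-1}$ and $z_{iy}\in M_c$, if the $z_{iy}$ satisfy every linear relation satisfied by the $t_i\otimes y$ in $M\circ Y$, then some filtered map $\varepsilon:Y\to M$ has $[t_i,\varepsilon y]=z_{iy}$ for all $i,y$.

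It implies (d). To prove it for e.c. $M$, use injectivity of $M_c$ to obtain a pairing $\beta$ with $\beta(t_i,y)=z_{iy}$. In $W(M,M_c)$, identify each $z\in M_c$ with the constant function of value $z$. This factors out a central subgroup meeting $M$ trivially. By Lemma 1.4(a), the map $y\mapsto\beta(\cdot,y)$ solves the problem in the resulting filtered overgroup. Hence there is a solution in $M$. ∎

We come to the first main result.

**Theorem 5.21.** *The variety $\mathcal V(c,p^k)$ has a model companion if and only if*
$$(c-3)(k-2)<4.$$

*Proof:* Assume the inequality, and let $M$ be an ultraproduct of e.c. groups $M^n$. We show that $M$ is e.c. Passing to a further ultrapower, we may assume that $M$ is $\aleph_1$-saturated. Let $N$ be an overgroup of $M$, let $B\le N$ be finite, and let $A\le B\cap M$. We must embed $B$ in $M$ over $A$.

*Step 1: reduction to $N_c=M_c$.* By purity, $M\cap N_c=M_c$. Since $M_c$ is free of infinite rank, there is a linear retraction $N_c\to M_c$ that is injective on $B\cap N_c$. To see this, write $N_c=M_c\oplus Z$, and choose finite submodules $F\subseteq M_c$ and $F'\subseteq Z$ whose sum contains $B\cap N_c$. Embed $F'$ in $M_c$ so that it meets $F$ trivially, and extend to $Z$ by injectivity.

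The kernel of this retraction is central, and meets both $M$ and $B$ trivially. Factoring it out, we may assume $N_c=M_c$.

*Step 2: a bounded subgroup.* Represent $A$ by isomorphic subgroups $A^n\le M^n$, for almost all $n$. The group $\bar M^n=M^n/\gamma_{c-1}(M^n)$ has depth $c-2$, so Lemma 4.15 applies to it. We obtain a subgroup $\bar E^n$ of bounded order, containing the image of $A^n$, and an $A^n$-equivariant polynomial map $M^n\to\bar M^n\to\bar E^n$.

For each $i$, lift the elements of $\bar E^n\cap\gamma_i(\bar M^n)$ to $\gamma_i(M^n)$. These lifts and $A^n$ generate a subgroup $E^n$ of bounded order, with
$$E^n/(E^n\cap\gamma_{c-1}(M^n))\cong\bar E^n$$
as filtered groups. The ultraproduct $E$ of the $E^n$ is a finite subgroup of $M$ containing $A$.

Give $C=\langle B,E\rangle$ the filtration induced from $N$, and put
$$D=C\cap M,\qquad T=(E\cap M_{c-1})\,C_c.$$
By Step 1, $T\subseteq D\cap M_{c-1}$. Also $T$ is normal in $C$, since $[T,C]\subseteq C_c$.

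*Step 3: an equivariant map on $C$.* Lemmas 5.20(c) and 3.11 give a $D$-equivariant polynomial map $r':C\to M$. The polynomial map
$$e(\omega)=\omega\,r'(\omega)^{-1}$$
satisfies $e(\omega d)=e(\omega)$ for $d\in D$. Its multilinear components take values in a finite submodule $Y$ of $N$.

Composing the bracket with a linear retraction $N\to M_c$ gives a pairing $M\times Y\to M_c$. It equals the bracket on $T\times Y$. So Lemma 5.20(d) gives a filtered map $\varepsilon:Y\to M$ with $[t,\varepsilon y]=[t,y]$ for $t\in T$. Define
$$r(\omega)=\varepsilon(e(\omega))\,r'(\omega).$$
This is again a $D$-equivariant polynomial map $C\to M$.

For $t\in T$, the map $[t,\cdot]$ kills $N_2$. Therefore
$$[t,r(\omega)]=[t,e(\omega)]+[t,r'(\omega)]=[t,\omega].$$
We also have $tx=xt[t,x]$ for all $x\in N$, and $t[t,\omega]\in D$. Hence
$$r(t\omega)=r(\omega)\,t\,[t,\omega]=r(\omega)\,t\,[t,r(\omega)]=t\,r(\omega).$$

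*Step 4: amalgamation.* The group $D$ and the values of the multilinear components of $r$ generate a finite subgroup of $M$. By Łoś's theorem, for almost all $n$ taking $n$-th coordinates embeds this subgroup in $M^n$, preserves its filtration, and identifies $E$ with $E^n$ and $A$ with $A^n$.

For these $n$ we obtain an embedding $\tau:T\to M^n$ and an $A$-equivariant polynomial map $r^n:C\to M^n$ with $r^n(t\omega)=\tau(t)r^n(\omega)$. Step 2 supplies an $A$-equivariant polynomial map
$$M^n\longrightarrow\bar E^n\cong E/(E\cap M_{c-1})\longrightarrow C/T.$$
By Theorem 2.5, $(M^n,C;A)$ is embeddable. Since $M^n$ is e.c., $C$ embeds in $M^n$ over $A$. Therefore $C$, and with it $B$, embeds in $M$ over $A$. This proves existence.

Conversely, suppose that $(c-3)(k-2)\ge4$. We use Example 4.16 with $m=c-2$. Let $S_n=R[\lambda_n]$ be the quotient of $R[t]$ by a monic polynomial of degree $n$ that is irreducible modulo $p$. Put $X^n=X(S_n,\lambda_n)$, and regard $X^n\oplus(X^n)^\vee$ as an abelian filtered group. By Lemma 3.13, it is a filtered linear retract of an e.c. overgroup $M^n$.

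For $w\in M^n$, the bilinear map $(u,v)\mapsto[[w,u],v]$ satisfies the hypothesis of Lemma 4.18. So
$$[[w,sx],\chi]=[[w,x],s\chi]\tag{$*$}$$
for all $w\in M^n$ and $s\in S_n$.

Let $M,S,\lambda,X,X'$ be the ultraproducts of $M^n,S_n,\lambda_n,X^n,(X^n)^\vee$ by a nonprincipal ultrafilter. Then $S$ is free over $R$ and local with maximal ideal $pS$, and $X=X(S,\lambda)$. There are filtered projections $\pi:M\to X$ and $\pi':M\to X'$ extending those of $X\oplus X'$, and elements of $X'$ are $S$-linear maps $X\to S$. Equation $(*)$ holds for all $w\in M$ and all $s\in S$. We will violate it in an overgroup.

The field $S/pS$ is uncountable, and the image of $\lambda$ in it is transcendental over $\mathbb F_p$. So $S$ contains the countable local ring $S_0=R[\lambda]_{(p)}$. Any lift of a basis of $S/pS$ over $S_0/pS_0$ is a basis of $S$ over $S_0$, because $p$ is nilpotent and $S$ is free over $R$. Hence there are $s\in S$ and an $S_0$-linear map $\sigma:S\to S$ with $\sigma(1)=0$ and $\sigma(s)=1$.

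Apply $\sigma$ to each coordinate of $X$. The resulting map $f$ is filtered, since the generators in Example 4.16 have coordinates in $R[\lambda]$. It satisfies $f(x)=0$ and $f(sx)=x$. Define
$$\varphi:M\to S,\qquad \varphi(g)=(\pi'g)(f\pi g).$$
Evaluation vanishes on $X_i\times X'_j$ for $i+j\ge c$, so $\varphi\in P_1(M,S)$. By Lemma 1.4(b), in $W(M,S)$ we have
$$[[\varphi,sx],\chi](0)=p^{k-1}\ne0,\qquad [[\varphi,x],s\chi](0)=0.$$
Thus the negation of $(*)$, as an inequation in $w$, is solvable in an overgroup of $M$ but not in $M$. So $M$ is not e.c., and there is no model companion. ∎

The second main result concerns the stronger inequality, which can also be written as $\frac1c+\frac1k>\frac12$.

**Theorem 5.22.** *The following are equivalent for $\mathcal V=\mathcal V(c,p^k)$:*

*(i) $(c-2)(k-2)<4$.*

*(ii) Every finite subgroup of a group in $\mathcal V$ has finite dominion.*

*(iii) Some countable group in $\mathcal V$ contains a copy of every countable group in $\mathcal V$.*

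*(iv) There are fewer than $2^{\aleph_0}$ countable e.c. groups, up to isomorphism.*

*(v) There is exactly one countable e.c. group, up to isomorphism.*

*(vi) $\mathcal V$ has an $\aleph_0$-categorical model companion.*

*Proof:* Assume (i), and let $A\le K$ be finite. Let $\hat K$ be obtained by enlarging $K_c$ to a free module. Lemma 4.15, with $m=c-1$, gives an equivariant map $\rho:\hat K\to E$ with $E$ of bounded order. By Theorem 2.6,
$$\operatorname{dom}_K(A)\subseteq\operatorname{dom}_{\hat K}(A)\subseteq E.$$
This proves (ii).

A model companion exists by Theorem 5.21. It is complete, since any two groups embed in their direct product. Let $\bar a$ be a $d$-tuple in an e.c. group $M$. As $M_c$ is free, Lemma 4.15 gives a subgroup $E\supseteq\langle\bar a\rangle$, of order bounded in terms of $d$, and a $\langle\bar a\rangle$-equivariant polynomial map $M\to E$. There are finitely many possibilities for the filtered group $E$ with the distinguished tuple $\bar a$.

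If $(M,\bar a)$ and $(M',\bar a')$ yield the same possibility, we have equivariant polynomial maps in both directions between $M$ and $M'$. By Theorem 2.5, they embed in a common e.c. group with $\bar a$ identified with $\bar a'$. By model completeness, the two tuples have the same type. So there are finitely many $d$-types for each $d$, and (vi) follows from the Ryll-Nardzewski theorem.

Since e.c. groups are infinite, (vi) implies (v). In turn (v) implies (iii) and (iv). It remains to show that (ii), (iii) and (iv) all fail when (i) does.

Suppose that (i) fails. Use Example 4.16 with $m=c-1$, $S=R[t]_{(p)}$ and $\lambda=t$. Make
$$H=X\oplus X^\vee\oplus S$$
a Lie algebra with $S$ central, $X$ and $X^\vee$ abelian, and $[u,v]=v(u)$ for $u\in X$, $v\in X^\vee$. It is a filtered group with $H_i=X_i\oplus X_i^\vee\oplus S$ for $i\le c$. Embed it in a countable group $K$ by Lemma 1.2. The subgroup $A$ generated by $x$ and $\chi$ is finite.

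Let $f,f'$ be homomorphisms from $K$ to a group in $\mathcal V$ that agree on $A$. Lemma 4.18 applies to $\beta(u,v)=[fu,f'v]$. For $s\in R[t]$, the element $p^{k-1}s\in S$ equals both $[sx,\chi]$ and $[x,s\chi]$. Hence
$$f(p^{k-1}s)=\beta(sx,\chi)=\beta(x,s\chi)=f'(p^{k-1}s).$$
So $\operatorname{dom}_K(A)$ contains the infinite elementary abelian group $D=p^{k-1}R[t]$, and (ii) fails.

The group $D$ lies in $\gamma_c(K)$, so each of its $2^{\aleph_0}$ subgroups $L$ is normal in $K$. An embedding of $K/L$ in a group $M$ gives a homomorphism $K\to M$. Its restriction to $D$, and hence $L$, is determined by the images of $x$ and $\chi$. A countable group therefore contains a copy of $K/L$ for only countably many $L$. Thus (iii) fails. Since each $K/L$ lies in a countable e.c. group, (iv) fails too. ∎

## Section 6. Consequences and applications

The two main theorems give the following table, for every prime $p>c$.

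| Class $c$ | Conditions of Theorem 5.22 hold | A model companion exists |
|---|---|---|
| $2$ | all $k$ | all $k$ |
| $3$ | $k\le5$ | all $k$ |
| $4$ | $k\le3$ | $k\le5$ |
| $5$ | $k\le3$ | $k\le3$ |
| $6$ | $k\le2$ | $k\le3$ |
| $\ge7$ | $k\le2$ | $k\le2$ |

**Example 6.23.** A variety of class $c$ is generated by its free group of rank $c$. So $\mathcal V(4,5^6)$ is generated by one finite $5$-group, and yet it has no model companion. The variety $\mathcal V(3,5^6)$ has a model companion, but that theory has $2^{\aleph_0}$ countable models and no universal countable model.

**Corollary 6.24.** *Let $n>1$ be prime to $c!$, and let $k$ be the largest exponent in its prime factorization. Theorems 5.21 and 5.22 hold, with this $k$, for the variety of groups of class at most $c$ and exponent dividing $n$.*

*Proof:* Each group in this variety is the direct product of its Sylow subgroups, and the projections are given by words. Homomorphisms and dominions decompose accordingly, and a group is e.c. if and only if its Sylow subgroups are e.c. in their varieties. So each property in question holds if and only if it holds for every prime dividing $n$. ∎

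The negative results also apply when no exponent is imposed.

**Corollary 6.25.** *Let $c\ge3$. Some group in $\mathcal N_c$ has a finite two-generator subgroup whose $\mathcal N_c$-dominion is infinite. No countable group in $\mathcal N_c$ contains copies of all countable periodic groups in $\mathcal N_c$.*

*Proof:* Take $p>c$ and $k=6$ in the proof of Theorem 5.22, and use Remark 1.1. ∎

Magidin [9] characterized the absolutely closed groups in $\mathcal N_2$ by explicit congruences. We do not obtain such congruences in higher class, but in the range of Theorem 5.22 there is a finite test.

**Corollary 6.26.** *Fix $p,c,k$ with $(c-2)(k-2)<4$. A finite group $A$ is absolutely closed in $\mathcal V$ if and only if it equals its dominion in every overgroup of order at most $b(|A|)$, for a computable function $b$. In particular, it is decidable whether a finite group is absolutely closed in $\mathcal V$.*

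*Proof:* Suppose that $g\in\operatorname{dom}_K(A)\setminus A$. Take $\rho:\hat K\to E$ as in the proof of Theorem 5.22, so that $g=\rho(g)\in E$. Embed the filtered group $E$ in a group $E'$ of bounded order by Lemma 1.2.

If homomorphisms $f,f'$ on $E'$ agree on $A$, then $x\mapsto f(\rho x)f'(\rho x)^{-1}$ is an $A$-invariant polynomial map on $\hat K$. Theorem 2.6 gives $f(g)=f'(g)$. Hence $g\in\operatorname{dom}_{E'}(A)$.

The bounds in Lemma 4.15 are computable from $|A|$ and the fixed finite list of Theorem 4.14. Dominions in finite groups are computable by Theorem 2.6(ii). ∎

Finally, one amalgamation property survives for all $c$ and $k$. For $k=1$ it is due to Ivanov and Majcher [6]; a stronger form in that case is proved in [2].

**Corollary 6.27.** *The finite groups in $\mathcal V$ have the weak amalgamation property. That is, every finite group $A$ has a finite overgroup $A'$ such that $(B,C;A)$ is embeddable for all overgroups $B,C$ of $A'$.*

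*Proof:* Put $A_0=K^0=A$. For $1\le i\le c$, obtain $A_i$ from $K^{i-1}$ by enlarging $\gamma_c(K^{i-1})$ to a finite free module. Then obtain $K^i$ from $A_i$ by Lemma 3.13. Let $A'=K^c$.

Every overgroup of $A'$ has filtered retractions onto $A_1,\dots,A_c$. By Lemma 2.7 it has an $A$-equivariant polynomial map to $A_c$, and hence to every other overgroup of $A'$. Apply Theorem 2.5. ∎

**Remark 6.28.** The hypothesis $p>c$ is used throughout, both in the Lazard correspondence and in Remark 1.1. The classification for $p\le c$ is not addressed here.
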